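\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Polynomial Coreset Bound\\ for Furthest Neighbor in Planar Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A furthest neighbor $\eps$-coreset of a point set $P$ is a subset of $P$ in which every point of the space finds a $(1-\eps)$-approximate furthest neighbor. Kluk, Le, Nadara, Pilipczuk, Tierno, and Vinayak proved that planar metrics have such coresets of size polynomial in $1/\eps$, computable in polynomial time. The core of their proof is a polynomial bound on the size of $\eps$-comatchings, which they reach through two structural reductions and a topological case analysis.

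We give a short proof that needs neither the reductions nor the case analysis. It examines two shortest-path trees in the original graph, using a potential function and a double count. The exponent of $1/\eps$ drops from $332$ to $28$ for comatchings, and from $666$ to $29$ for coresets.
\end{abstract}

\section{Introduction}

\paragraph{Furthest neighbor.}
Let $P$ be a nonempty set of points in a metric space $(V,\dist)$. A furthest neighbor query gives a point $v\in V$ and asks for a point of $P$ as far from $v$ as possible. If approximate answers suffice, one may hope to discard almost all of $P$ in advance.

\begin{definition}[Furthest Neighbor $\eps$-Coreset]
A set $Q\subseteq P$ is a \emph{furthest neighbor $\eps$-coreset} for $P$ if
\[ \max_{q\in Q}\dist(v,q)\ \ge\ (1-\eps)\max_{p\in P}\dist(v,p)\qquad\text{for all } v\in V. \]
\end{definition}

A \emph{planar metric} is the shortest-path metric of a finite connected planar graph with positive edge weights. For these metrics, Bourneuf and Pilipczuk~\cite{BP25} obtained coresets of size $2^{\mathrm{poly}(1/\eps)}$. Kluk, Le, Nadara, Pilipczuk, Tierno, and Vinayak~\cite{KLNPTV} brought the size down to $\mathrm{poly}(1/\eps)$, which also answered a question of de Berg and Theocharous~\cite{BT24} on polygons with holes. We reprove their theorem, with a smaller polynomial.

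\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, every nonempty point set in a planar metric has a furthest neighbor $\eps$-coreset of size $\Oh(\eps^{-29}\log^2(2/\eps))$. Such a coreset can be computed in polynomial time.
\end{theorem}

\paragraph{Comatchings.}
The exponential bound comes from a greedy algorithm, analyzed through a structure called a semi-ladder. Planar metrics contain exponentially long semi-ladders~\cite{Sok21}, so Kluk et al.\ turned to a more restrictive structure.

\begin{definition}[$\eps$-Comatching]
A family of pairs of points $(p_i,q_i)$ is an \emph{$\eps$-comatching} if, for some $R>0$,
\[ \dist(p_i,q_i)>R\ \text{ for all } i,\qquad \dist(p_i,q_j)\le(1-\eps)R\ \text{ for all } i\ne j. \]
The \emph{$\eps$-comatching index} of a metric is the largest number of pairs in an $\eps$-comatching.
\end{definition}

They also showed that this index can be exponential in $1/\eps$ in $K_5$-minor-free graphs of bounded treewidth. Separators and VC-dimension alone therefore cannot give a polynomial bound.

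\subsection{Main results}

As in~\cite{KLNPTV}, the coreset theorem is split into a reduction and a combinatorial bound.

\begin{theorem}[From Comatchings to Coresets]\label{thm:reduction}
Let $\eps\in(0,1)$, let $L\ge1$, and put $K=L\eps^{-1}\log(2/\eps)$. In a planar metric of $(\eps/2)$-comatching index at most $L$, every nonempty point set has a furthest neighbor $\eps$-coreset of size $\Oh(K\log(2K))$, computable in polynomial time.
\end{theorem}

\begin{theorem}[Comatchings in Planar Metrics]\label{thm:comatching}
For every $\eps\in(0,1)$, the $\eps$-comatching index of a planar metric is $\Oh(\eps^{-28})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:comatching}, we may apply Theorem~\ref{thm:reduction} with $L=\Oh(\eps^{-28})$.
\end{proof}

Our contribution is the proof of Theorem~\ref{thm:comatching}. The proof in~\cite{KLNPTV} first passes to a subfamily in which each $p_i$ is joined to $q_i$ by a curve, called a link, that avoids the shortest paths between the other pairs. It then makes the links pairwise disjoint, using a specially routed spanning tree, a tree decomposition, and balanced separators. Finally it classifies the relative positions of two links and applies Dilworth's theorem. Our proof has no links, so all three stages disappear. Table~\ref{tab:bounds} compares the resulting bounds. We do not treat the extensions in~\cite{KLNPTV} to $k$-center and to bounded genus.

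\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
\textbf{Reference} & \textbf{$\eps$-comatching index} & \textbf{Coreset size}\\
\midrule
Bourneuf and Pilipczuk~\cite{BP25} & $2^{\mathrm{poly}(1/\eps)}$ & $2^{\mathrm{poly}(1/\eps)}$\\
Kluk et al.~\cite{KLNPTV} & $\widetilde{\Oh}(\eps^{-332})$ & $\widetilde{\Oh}(\eps^{-666})$\\
This paper & $\Oh(\eps^{-28})$ & $\widetilde{\Oh}(\eps^{-29})$\\
\bottomrule
\end{tabular}
\caption{Upper bounds in planar metrics; $\widetilde{\Oh}$ hides powers of $\log(2/\eps)$.}
\label{tab:bounds}
\end{table}

\subsection{Ideas taken from earlier work}

No result of~\cite{KLNPTV} is assumed, but several of its ideas are reused. Theorem~\ref{thm:reduction} is a streamlined form of its linear programming reduction. The tools of Section~\ref{ss:tools} (rounded distance profiles, uncrossing, and equalizing distances to a reference pair) all come from there. So do the comparison of the orders of two shortest-path trees and the zigzag walk in Lemma~\ref{lem:potential}. Counting distance profiles by VC-dimension goes back to Li and Parter~\cite{LP19}; see also~\cite{LW24}.

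We also borrow from the dimension theory of posets, where the analogue of a comatching is a standard example. Kozik, Micek, and Trotter~\cite{KMT} and Gorsky and Seweryn~\cite{GS} study standard examples in planar cover graphs through two ordered trees and three-part separating paths between their roots. Our routes, and our digraph of intersections between the two trees, are modeled on that work.

The new steps are the potential argument of Lemma~\ref{lem:potential}, which makes the zigzag work without links, and the four-index contradiction of Lemma~\ref{lem:final}.

\subsection{Organization of the paper}

Section~\ref{sec:overview} sketches the proof of Theorem~\ref{thm:comatching}, and Section~\ref{sec:prelim} states the classical facts we use. Theorems~\ref{thm:reduction} and~\ref{thm:comatching} are proved in Sections~\ref{sec:reduction} and~\ref{sec:comatching}.

\section{Overview of the Proof of Theorem~\ref{thm:comatching}}\label{sec:overview}

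Single out one pair $(x,y)$ of the comatching. Let $A_i$ be a shortest path from $x$ to $q_i$, and $B_i$ a shortest path from $y$ to $p_i$. These paths form two trees. Distance profiles give the following tool: for any few short paths, the indices can be colored with $m=\mathrm{poly}(1/\eps)$ colors so that, within a color, the shortest $p_i$--$q_j$ paths ($i\ne j$) avoid the given ones.

\paragraph{Step one: a common order.}
We apply this tool to a shortest $x$--$y$ path and keep one color, so that the rest of the argument takes place away from that path. A \emph{route} leaves $x$ along some $A_i$, moves over to some $B_j$, and follows it to $y$. After distances to $x$ and $y$ are equalized, the two trees order the indices in the same way. Planarity then forces two routes to collide whenever both indices of one precede the corresponding indices of the other.

\paragraph{Step two: making the trees disjoint.}
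Suppose that $A_i$ meets $B_j$ and $A_j$ meets $B_k$, with $j$ between $i$ and $k$. The two meeting points define two routes, and their collision yields a walk from $p_j$ to $q_j$. This walk must be long, which forces $\dist(x,\cdot)-\dist(y,\cdot)$ to drop by $2\eps R$ from the first meeting point to the second. Chains of such meetings are therefore short. Keeping an $\Omega(\eps^2)$ fraction of the indices makes the trees disjoint.

\paragraph{Step three: disjoint trees.}
If more than $2m^2+2m$ indices remain, a double count with the coloring tool finds two early indices and two late indices whose routes do not collide. This contradicts step one.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and logarithms are binary. Two subgraphs \emph{meet} if they share a vertex. For a path $A$, its subpath between $u$ and $v$ is $A[u,v]$.

\subsection{Plane graphs}

We use two standard facts about the plane.
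\begin{itemize}
\item[(P1)] If three internally disjoint paths of a plane graph join vertices $s\neq t$, then their clockwise cyclic order at $s$ is the reverse of their clockwise cyclic order at $t$.
\item[(P2)] Under any continuous map of $K_5$ to the plane, some two edges with no common endpoint have intersecting images~\cite{vK33,Tut70}.
\end{itemize}

\subsection{VC-dimension}

A family $\mathcal F$ of sets \emph{shatters} a set $Z$ if every subset of $Z$ equals $Z\cap F$ for some $F\in\mathcal F$. The \emph{VC-dimension} of $\mathcal F$ is the largest size of a shattered set. It does not grow when all sets are complemented or restricted to a common subset. By the Sauer--Shelah lemma~\cite{Sau72,She72}, a family of VC-dimension at most $4$ on $N$ elements has $\Oh(N^4)$ members.

A \emph{ball} is a set of the form $\{u:\dist(c,u)\le r\}$. The next lemma is known~\cite{CEV07,BTh15}; we recall a short proof in the style of~\cite{CGL24}.

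\begin{lemma}\label{lem:vc}
The balls of a planar metric have VC-dimension at most $4$.
\end{lemma}
\begin{proof}
Suppose that $\{z_1,\dots,z_5\}$ is shattered. For each pair $\{i,j\}$, take a ball with center $c_{ij}$ that contains exactly $z_i$ and $z_j$ among these points. Map the edge $ij$ of $K_5$ along shortest paths from $c_{ij}$ to $z_i$ and to $z_j$. By (P2), for some distinct $i,j,k,l$, the path from $c_{ij}$ to $z_i$ and the path from $c_{kl}$ to $z_k$ share a vertex $u$. By symmetry, assume $\dist(u,z_i)\le\dist(u,z_k)$. Then $\dist(c_{kl},z_i)\le\dist(c_{kl},z_k)$, so the ball chosen for $\{k,l\}$ contains $z_i$, a contradiction.
\end{proof}

A \emph{hitting set} of $\mathcal F$ is a set that intersects all its members. A \emph{fractional packing} gives the members of $\mathcal F$ nonnegative weights so that those containing any one element weigh at most $1$ in total. Linear programming duality and the $\eps$-net theorem give the following.

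\begin{theorem}[\cite{HW87,BG95,ERS05}]\label{thm:hitting}
Let $\mathcal F$ be an explicitly given nonempty family of nonempty subsets of a finite set, with VC-dimension bounded by a constant. Let $\tau^*$ be the maximum total weight of a fractional packing. Then a hitting set of size $\Oh(\tau^*\log(2\tau^*))$ can be found in polynomial time.
\end{theorem}

\section{From Comatchings to Coresets: Proof of Theorem~\ref{thm:reduction}}\label{sec:reduction}

Let $P$ be the point set. We may assume that $|P|\ge2$; let $\Delta$ be its diameter. For $v\in V$, let $f(v)$ be a point of $P$ furthest from $v$, and put
\[ \rho(v)=\dist(v,f(v)),\qquad S_v=\{p\in P:\dist(v,p)\ge(1-\eps)\rho(v)\}. \]
The $\eps$-coresets are exactly the subsets of $P$ that hit every $S_v$. Since $V$ is finite, each $S_v$ is the complement in $P$ of a ball, so these sets have VC-dimension at most $4$. By Theorem~\ref{thm:hitting}, it suffices to show that every fractional packing has total weight $\Oh(K)$. Fix one. Let $\omega(v)$ be the weight of $S_v$, and write $\omega(U)=\sum_{v\in U}\omega(v)$.

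By the triangle inequality, $\rho(v)\ge\Delta/2$ for all $v$, and $S_v=P$ whenever $\rho(v)\ge\Delta/\eps$. The points of the latter kind thus weigh at most $1$ in total. The remaining range $[\Delta/2,\Delta/\eps)$ is covered by $\Oh(\eps^{-1}\log(2/\eps))$ intervals of the form $(R,(1+\eps/2)R]$. Fix such an interval, and let $U$ be the set of points $v$ of positive weight with $\rho(v)$ in it. It remains to prove that $\omega(U)\le 2L$.

Form a digraph on $U$ with an arc $u\to v$ whenever $f(v)\in S_u$; every vertex has a loop. The packing constraint at $f(v)$ says that the in-neighborhood $N^-(v)$ weighs at most $1$. Hence, for every nonempty $U'\subseteq U$,
\[ \sum_{u\in U'}\omega(u)\,\omega(N^+(u)\cap U')=\sum_{v\in U'}\omega(v)\,\omega(N^-(v)\cap U')\le\omega(U'), \]
so some $u\in U'$ has $\omega(N^+(u)\cap U')\le1$. Starting with $U'=U$, repeatedly select such a vertex and delete it from $U'$ together with its in- and out-neighbors. Each round deletes weight at most $2$, so at least $\omega(U)/2$ vertices are selected.

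No arc joins two distinct selected vertices $u,v$. Therefore
\[ \dist(v,f(v))>R\qquad\text{and}\qquad \dist(u,f(v))<(1-\eps)(1+\eps/2)R\le(1-\eps/2)R. \]
The pairs $(v,f(v))$ with $v$ selected form an $(\eps/2)$-comatching, and so $\omega(U)\le2L$.\qed

\section{Bounding Comatchings: Proof of Theorem~\ref{thm:comatching}}\label{sec:comatching}

Let $(p_i,q_i)_{i=0}^n$, with $n\ge2$, be an $\eps$-comatching in a plane graph $G$. Scale the weights so that $R=1$. Put $x=p_0$ and $y=q_0$, and let $\gamma$ be a shortest $x$--$y$ path. Its length is less than $3$, as one can walk from $x$ to $y$ through $q_1$ and $p_2$.

Extend $\gamma$ to a shortest-path tree rooted at $x$, and also to a shortest-path tree rooted at $y$. For $i\in[n]$, let $A_i$ be the path from $x$ to $q_i$ in the first tree, and let $B_i$ be the path from $y$ to $p_i$ in the second. For all distinct $i,j\in\{0,\dots,n\}$, fix a shortest path $W_{ij}$ between $p_i$ and $q_j$, taking $W_{0i}=A_i$ and $W_{i0}=B_i$. Every $W_{ij}$ has length at most $1-\eps$.

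\subsection{Distance profiles and uncrossing}\label{ss:tools}

\begin{lemma}\label{lem:color}
There is an integer $m=\Oh(\eps^{-8})$ with the following property. If $X$ is a union of at most three paths, each of length at most $3$, then $[n]$ can be colored with $m$ colors so that, whenever $i$ and $j$ have the same color, no walk from $p_i$ to $q_j$ of length at most $1-\eps$ meets $X$.
\end{lemma}
\begin{proof}
Let $\delta=\eps/3$. Choose a set $Z$ of $\Oh(1/\eps)$ vertices such that every vertex of $X$ is within distance $\delta$ of $Z$. Consider the $\Oh(\eps^{-2})$ pairs $(z,r)$, where $z\in Z$ and $r\in[0,1]$ is a multiple of $\delta$. Color $i$ by the set of those pairs for which $\dist(p_i,z)\le r$.

To count the colors, attach for each pair $(z,r)$ a new leaf to $z$, by an edge of weight $2-r$. The graph stays planar, and the color of $i$ records which new leaves lie in the ball of radius $2$ around $p_i$. By Lemma~\ref{lem:vc} and the Sauer--Shelah lemma, there are $\Oh(\eps^{-8})$ colors.

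Suppose that $i$ and $j$ have the same color and that $\dist(p_i,u)+\dist(u,q_j)\le1-\eps$ for a vertex $u$ of $X$. Take $z\in Z$ within distance $\delta$ of $u$, and round $\dist(p_i,z)$ up to a multiple $r$ of $\delta$. Then $r\le\dist(p_i,u)+2\delta\le1$, so the common color gives $\dist(p_j,z)\le r$. This yields the contradiction
\[ \dist(p_j,q_j)\le r+\delta+\dist(u,q_j)\le(1-\eps)+3\delta=1.\qedhere \]
\end{proof}

Group the indices $i\in[n]$ by their color for $X=\gamma$ and by the two integers $\lfloor\dist(x,q_i)/\eps\rfloor$ and $\lfloor\dist(p_i,y)/\eps\rfloor$. Each of these integers takes at most $1/\eps$ values, so a largest group $I$ satisfies
\begin{equation}\label{eq:I}
n\le m\eps^{-2}|I|.
\end{equation}
Our task is to bound $|I|$, and we may assume that $|I|\ge2$.

\begin{lemma}\label{lem:disjoint}
For all distinct $i,j\in I$:
\begin{itemize}
\item[(a)] $A_j\cup W_{ij}$ is disjoint from $W_{ji}\cup B_j$; in particular, $A_j$ is disjoint from $B_j$;
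\item[(b)] $\gamma$ is disjoint from $W_{ij}$ and from $A_i\cap B_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that a vertex $u$ lies on both $W_{rs}$ and $W_{st}$, where $r,s,t\in\{0,\dots,n\}$ and $r\ne s\ne t$. Cut both paths at $u$. The two pieces ending at $p_s$ and $q_s$ have total length more than $1$, which exceeds the length of either path by more than $\eps$. The other two pieces therefore satisfy
\begin{equation}\label{eq:uncross}
\dist(p_r,u)+\dist(u,q_t)<\min\{\dist(p_r,q_s),\dist(p_s,q_t)\}-\eps.
\end{equation}

(a) Inequality~\eqref{eq:uncross} is impossible for $r=t$. So $A_j$ misses $B_j$, and $W_{ij}$ misses $W_{ji}$. If $A_j=W_{0j}$ met $W_{ji}$, then~\eqref{eq:uncross} would give $\dist(x,q_i)<\dist(x,q_j)-\eps$. If $W_{ij}$ met $B_j=W_{j0}$, it would give $\dist(p_i,y)<\dist(p_j,y)-\eps$. Both contradict the choice of $I$.

(b) The indices $i$ and $j$ have the same color for $\gamma$, so $W_{ij}$ misses $\gamma$. By~\eqref{eq:uncross}, a common vertex of $B_j=W_{j0}$ and $A_i=W_{0i}$ lies on a walk from $p_j$ to $q_i$ of length less than $1-\eps$. Hence it is not on $\gamma$ either.
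\end{proof}

\subsection{Routes and their order}

\begin{definition}
Let $i,j\in I$. A \emph{route of type $(i,j)$} is a triple $(A,W,B)$ in which $A=A_i[x,u]$ and $B=B_j[y,v]$ for some vertices $u,v$, and $W$ is a path between $u$ and $v$ that is disjoint from $\gamma$. Two routes $(A,W,B)$ and $(A',W',B')$ \emph{collide} if
\[ A\cup W\ \text{ meets }\ W'\cup B',\qquad\text{or}\qquad A'\cup W'\ \text{ meets }\ W\cup B. \]
\end{definition}

The path $W$ may be a single vertex, and the parts of one route may meet each other. Between two routes, every meeting of parts is a collision, except that of $A$ with $A'$ and that of $B$ with $B'$. By Lemma~\ref{lem:disjoint}, for distinct $i,j\in I$ the triple
\[ N_{ij}=(A_j,W_{ij},B_i) \]
is a route of type $(j,i)$, and it does not collide with $N_{ji}$.

\begin{lemma}\label{lem:order}
There is a linear order $\prec$ on $I$ such that, whenever $i\prec k$ and $j\prec l$, every route of type $(i,j)$ collides with every route of type $(k,l)$.
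\end{lemma}
\begin{proof}
All indices in this proof belong to $I$. Each $A_i$ intersects $\gamma$ in a subpath containing $x$, and each $B_j$ intersects $\gamma$ in a subpath containing $y$. By Lemma~\ref{lem:disjoint}, the subpaths of the first kind are disjoint from those of the second, so some edge $e$ of $\gamma$ lies between the two kinds. Contract the two components of $\gamma-e$ into $x$ and $y$. In the resulting plane multigraph, the paths $A_i$ form a tree rooted at $x$ that avoids $y$, and the paths $B_j$ form a tree rooted at $y$ that avoids $x$. The middle parts of routes avoid both $x$ and $y$, so the contraction creates no collisions.

Regard $e$ as the parent edge of both roots. Run a depth-first search in each tree, exploring the edges at every vertex clockwise, starting from the parent edge. The vertices $q_i$ are distinct and were not contracted, by Lemma~\ref{lem:disjoint}(b), and the same holds for the vertices $p_i$. So the orders in which they are discovered define linear orders $\prec_A$ and $\prec_B$ on $I$, respectively.

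We claim that routes $(A,W,B)$ and $(A',W',B')$ of types $(i,j)$ and $(k,l)$ collide whenever $i\prec_A k$ and $j\prec_B l$. Suppose that they do not. Let $s$ be the last common vertex of $A$ and $A'$, and let $t$ be the last common vertex of $B$ and $B'$. Consider three connected subgraphs:
\begin{itemize}
\item $H_0$ consists of $A\cap A'$, the edge $e$, and $B\cap B'$;
\item $H_1$ consists of $A$ from $s$ onwards, $W$, and $B$ from $t$ onwards;
\item $H_2$ consists of $A'$ from $s$ onwards, $W'$, and $B'$ from $t$ onwards.
\end{itemize}
As there is no collision, $A\cap A'$ misses $W\cup W'\cup B\cup B'$, and $B\cap B'$ misses $W\cup W'\cup A\cup A'$. So $s\ne t$, both vertices have degree one in each of the three subgraphs, and $H_0$ meets $H_1$ and $H_2$ only in $s$ and $t$. The subgraphs $H_1$ and $H_2$ also share only $s$ and $t$, since any other common vertex would be a collision.

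Choosing an $s$--$t$ path in each subgraph gives three internally disjoint paths. At $s$ they use the parent edge, the edge towards $q_i$, and the edge towards $q_k$. Since $i\prec_A k$, their clockwise order at $s$ is $H_0,H_1,H_2$. Since $j\prec_B l$, their clockwise order at $t$ is also $H_0,H_1,H_2$. This contradicts (P1) and proves the claim.

Finally, if $i\prec_A j$ and $j\prec_B i$, then by the claim $N_{ji}$ collides with $N_{ij}$, which is false. So $\prec_A$ and $\prec_B$ coincide, and we take $\prec$ to be this order.
\end{proof}

\subsection{Making the two trees disjoint}

From here on we work in the uncontracted graph $G$.

\begin{lemma}\label{lem:potential}
There is a set $J\subseteq I$ with $|I|\le9\eps^{-2}|J|$ such that $A_i$ is disjoint from $B_j$ for all $i,j\in J$.
\end{lemma}
\begin{proof}
For a vertex $v$, put
\[ a(v)=\dist(x,v),\qquad b(v)=\dist(y,v),\qquad h(v)=a(v)-b(v). \]
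Form a digraph on $I$ with an arc $i\to j$ whenever $A_i$ meets $B_j$, and for each arc choose a common vertex $v_{ij}$ of these two paths. Then $|h(v_{ij})|\le1$. By Lemma~\ref{lem:disjoint}, there are no loops and $v_{ij}$ is not on $\gamma$. Thus $(A_i[x,v_{ij}],\,v_{ij},\,B_j[y,v_{ij}])$ is a route of type $(i,j)$.

Let $i\to j\to k$, where $i\prec j\prec k$ or $k\prec j\prec i$, and write $u=v_{ij}$ and $w=v_{jk}$. By Lemma~\ref{lem:order}, the routes of these two arcs collide. Since $A_j$ misses $B_j$, this means that $A_i[x,u]$ and $B_k[y,w]$ share a vertex $z$. Walk from $p_j$ to $u$ along $B_j$, then to $z$ along $A_i$, then to $w$ along $B_k$, and then to $q_j$ along $A_j$ (Figure~\ref{fig:zigzag}). Each leg lies on a shortest path from $x$ or from $y$, so
\begin{align*}
1<\dist(p_j,q_j)&\le\bigl(b(p_j)-b(u)\bigr)+\bigl(a(u)-a(z)\bigr)+\bigl(b(w)-b(z)\bigr)+\bigl(a(q_j)-a(w)\bigr)\\
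&=\bigl(b(p_j)+a(q_j)\bigr)-\bigl(a(z)+b(z)\bigr)+h(u)-h(w)\\
&<2(1-\eps)-1+h(u)-h(w).
\end{align*}
The last line uses $a(z)+b(z)\ge\dist(x,y)>1$. We conclude that
\[ h(v_{ij})-h(v_{jk})>2\eps. \]

As $h(v_{ij})\in[-1,1]$ for all arcs, a directed path that is increasing or decreasing in $\prec$ has fewer than $1+1/\eps$ arcs. Label each $j\in I$ by two numbers: the number of arcs of a longest increasing directed path ending at $j$, and that of a longest decreasing one. There are at most $(2+1/\eps)^2\le9\eps^{-2}$ labels. Along an arc $i\to j$, the first number grows if $i\prec j$, and the second grows if $j\prec i$. So no arc joins two indices with the same label, and we let $J$ consist of the indices with the most frequent label.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\coordinate (x) at (0,0);      \coordinate (y) at (6,0);
\coordinate (z) at (3,1.2);
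\coordinate (u) at (4.25,1.7); \coordinate (w) at (1.75,1.7);
\coordinate (q) at (2.5,2.43); \coordinate (p) at (3.5,2.43);
\draw[line width=5pt,black!20,line join=round] (p)--(u)--(z)--(w)--(q);
\draw[dashed] (x)--node[below]{$\gamma$}(y);
\draw[thick,blue] (x)--node[above left]{$A_j$}(w)--(q);
\draw[thick,blue] (x)--node[below right]{$A_i$}(z)--(u);
\draw[thick,red] (y)--node[above right]{$B_j$}(u)--(p);
\draw[thick,red] (y)--node[below left]{$B_k$}(z)--(w);
\foreach \pt in {x,y,z,u,w,p,q} \fill (\pt) circle (1.5pt);
\node[left] at (x) {$x$};         \node[right] at (y) {$y$};
\node[below] at (z) {$z$};
\node[above right] at (u) {$u$};  \node[above left] at (w) {$w$};
\node[above] at (q) {$q_j$};      \node[above] at (p) {$p_j$};
\end{tikzpicture}
\caption{The routes through $u$ and $w$ collide at $z$. The shaded walk from $p_j$ to $q_j$ must have length more than $1$.}
\label{fig:zigzag}
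\end{figure}

\subsection{The case of disjoint trees}

The last step is a double count of K\H{o}v\'ari--S\'os--Tur\'an type~\cite{KST54}.

\begin{lemma}\label{lem:final}
The set $J$ of Lemma~\ref{lem:potential} has at most $2m^2+2m$ elements.
\end{lemma}
\begin{proof}
Suppose that it has more. Call the first $2m$ indices of $J$ in the order $\prec$ \emph{early} and the others \emph{late}. There are more than $2m^2$ late indices.

For each late $k$, apply Lemma~\ref{lem:color} to $A_k\cup B_k$. A color used on $c$ early indices yields at least $c-1$ monochromatic pairs, so at least $2m-m=m$ pairs of early indices are monochromatic. Summed over $k$, this count exceeds $2m^3$, while there are fewer than $2m^2$ pairs of early indices. Hence one pair $\{i,j\}$ is monochromatic for more than $m$ late indices $k$. For each of these, $W_{ij}$ misses $A_k\cup B_k$.

Now apply Lemma~\ref{lem:color} to $A_j\cup W_{ij}\cup B_i$. Two of these late indices, say $k$ and $l$, receive the same color. Altogether:
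\begin{itemize}
\item $W_{kl}$ misses $A_j\cup W_{ij}\cup B_i$;
\item $W_{ij}$ misses $A_l\cup B_k$;
\item $A_j$ misses $B_k$ and $A_l$ misses $B_i$, by the choice of $J$.
\end{itemize}
So the routes $N_{ij}=(A_j,W_{ij},B_i)$ and $N_{kl}=(A_l,W_{kl},B_k)$ do not collide. But their types are $(j,i)$ and $(l,k)$, with $j\prec l$ and $i\prec k$. This contradicts Lemma~\ref{lem:order}.
\end{proof}

By~\eqref{eq:I} and Lemmas~\ref{lem:potential} and~\ref{lem:final},
\[ n\le m\eps^{-2}\cdot9\eps^{-2}\cdot(2m^2+2m)\le36\,m^3\eps^{-4}=\Oh(\eps^{-28}), \]
which proves Theorem~\ref{thm:comatching}.\qed

\end{document}
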